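\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem*{teoA}{Theorem A}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\SF}{\mathrm{SF}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\inv}{^{-1}}

\begin{document}

\title{Almost disjoint families and arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin-Pizarro and Palac\'in proved that, in a supersimple group of rank $1$,
all but finitely many points of a definable set with generically distinct
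squares start infinitely many progressions of length $3$ in that set. We give a
short proof directly from the definition of rank $1$. It uses neither types,
stabilizers nor the independence theorem, and it shows that the hypothesis on
squares can be dropped. In the last two sections we recover the applications to
progressions in expansions of the integers and in finite fields.
\end{abstract}

\maketitle

\section*{Introduction}

Arithmetic progressions of length $3$ occur in every set of integers of positive
upper density, by Roth's theorem \cite{kR53}, and also in the primes, by an
earlier theorem of van der Corput \cite{jC39}. Martin-Pizarro and Palac\'in
\cite{MPP25} found a model-theoretic condition which forces such progressions
without any reference to density: the set should be infinite and definable in a
group whose theory is \emph{supersimple of rank $1$}. This condition on the
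theory forbids an infinite uniformly definable family of infinite subsets of the
group which is \emph{almost disjoint}, meaning that its pairwise intersections
are finite. It holds for pseudo-finite fields \cite{CDM92}, for $(\Z,+)$ with a
predicate for the square-free integers \cite{BT21} and, under Dickson's
conjecture, for $(\Z,+)$ with a predicate for the primes and their negatives
\cite{KS17}.

The argument of \cite{MPP25} rests on a theorem of Pillay, Scanlon and Wagner
\cite[Proposition 2.2]{PSW98}, which solves the equation $x\cdot y=z$ in three
prescribed generic types whenever their cosets modulo the connected component
allow it. That theorem depends in turn on the independence theorem of Kim and
Pillay \cite{KP97} and on the theory of stabilizers. Related results for sets of
positive measure \cite{MPP24,aV26} follow a similar route, through Hrushovski's
stabilizer theorem \cite{eH12}.

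In this note we give a self-contained proof which needs none of this theory.
Compactness and Ramsey's theorem are used once, to restate the definition of
rank $1$, and everything else is the pigeonhole principle.

\begin{teoA}\textup{(cf.\ Theorem \ref{T:Main})}
Let $G$ be a supersimple group of rank $1$, let $X$ be a definable subset of $G$
and let $H$ be a definable subgroup of finite index. Then
\[
\{x\in X \mid xg \text{ and } gxg \text{ both lie in } X
\text{ for only finitely many } g\in H\}
\]
is definable and finite.
\end{teoA}

This is \cite[Theorem 1.19]{MPP25} without its hypothesis that $X$ has
generically distinct squares. For abelian $G$ the pattern is $x$, $x+g$, $x+2g$,
so the case $H=G$ gives \cite[Theorem A]{MPP25}.

The idea is easily described in additive notation. A counterexample yields an
infinite definable set $B$ such that $a+B$ has finite intersection with
$Q=\{2b\mid b\in B\}$ for every $a$ in $B$. On the other hand, a counting
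argument shows that $(2b-c)+B$ has infinite intersection with $Q$ for most $b$
and $c$ in $B$. We write $2b-c=b+g$, where $g=b-c$, and arrange that infinitely
many points of $B$ remain in $B$ when shifted by $g$. We then repeat the choice
among these points. The resulting sets $(g_n+B)\cap(Q-b_n)$ are infinite and
almost disjoint, which is impossible in rank $1$.

Several ingredients have precedents. Looking for progressions inside the set of
bad points itself is the strategy of \cite{MPP25}. The way our last step detects
an almost disjoint family is the mechanism of Hrushovski's
\cite[Lemma 2.10]{eH12}, whose role as an instance of \emph{equationality} is
studied in \cite[Section 2]{MPP19}. Repeatedly intersecting a set with one of
its translates is familiar from Szemer\'edi's cube lemma \cite{eS69}. Finally,
the statement of Lemma \ref{L:families} is known (see \cite[Section 4]{eH02} and
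\cite[Lemma 1.6]{MPP25}), and we prove it so that nothing is left to a citation.
Our contribution is the direct construction in Proposition \ref{P:one}, which
replaces the theorem of Pillay, Scanlon and Wagner.

Section \ref{S:rank} contains the whole proof of Theorem A. Sections
\ref{S:integers} and \ref{S:fields} deduce Theorems B and C of \cite{MPP25} from
it. The results of that paper on skew-corners and on S\'ark\"ozy's theorem are
separate from its main theorem and are not treated here.

\section{Supersimplicity in rank $1$}\label{S:rank}

Let $T$ be a complete first-order theory and $M$ an infinite model of $T$, not
necessarily saturated. \emph{Definable} means definable with parameters. A family
of subsets of $M$ is \emph{uniformly definable} if its members all have the form
$\varphi(M,b)$ for one formula $\varphi(x,y)$. Here $x$ is a single variable and
$y$ is a finite tuple. We use the definition in \cite[Definition 1.4]{MPP25}.

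\begin{definition}\label{D:rank}
The theory $T$ is \emph{supersimple of rank $1$} if no formula in one variable
with infinitely many solutions divides over $\emptyset$. That is, whenever
$(b_n)_{n\in\N}$ is an indiscernible sequence in a model of $T$ and
$\varphi(x,b_0)$ has infinitely many solutions, the set
$\{\varphi(x,b_n)\}_{n\in\N}$ is consistent.
\end{definition}

For the rest of this section, $T$ is supersimple of rank $1$. We use this only in
the following form.

\begin{remark}\label{R:bounded}
Let $k\in\N$. There is no uniformly definable sequence $(A_n)_{n\in\N}$ of
subsets of $M$ such that $|A_n|\ge n$ for all $n$ and each point lies in $A_n$
for at most $k$ indices $n$. (The sets $A_n$ may be infinite.)
\end{remark}
\begin{proof}
Suppose that $A_n=\varphi(M,b_n)$ is such a sequence. Ramsey's theorem and
compactness, applied to the tails of $(b_n)_{n\in\N}$, give an indiscernible
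sequence $(b'_n)_{n\in\N}$ such that each $\varphi(x,b'_n)$ has infinitely many
solutions and any $k+1$ of these formulae are inconsistent. This contradicts
Definition \ref{D:rank}.
\end{proof}

\begin{lemma}\label{L:families}
Let $\mathcal A$ be a uniformly definable family of subsets of $M$.
\begin{enumerate}[\upshape(a)]
\item The finite members of $\mathcal A$ have bounded size.
\item If $A_0,A_1,\ldots$ are infinite members of $\mathcal A$, then
$A_m\cap A_n$ is infinite for some $m<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If either part fails, there are $A_0,A_1,\ldots$ in $\mathcal A$ such that
\[
A_m\cap A_n \text{ is finite}\quad\text{and}\quad |A_n\setminus A_m|\ge n
\qquad\text{for all } m<n.
\]
Indeed, for (a) take finite members with $|A_n|\ge|A_{n-1}|+n$, and for (b) take
any counterexample.

We choose recursively sets $D_i=A_{n_i}\setminus A_{m_i}$, with $m_i<n_i$ and
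$n_0<n_1<\cdots$, so that no point lies in three of them. Given
$D_0,\ldots,D_{i-1}$, the set $E$ of points lying in two of these is finite.
Hence infinitely many $A_n$ have the same intersection with $E$. Take $m_i<n_i$
among their indices, larger than all indices used so far. Then $D_i$ is disjoint
from $E$, as required. The sets $D_i$ are uniformly definable and
$|D_i|\ge n_i\ge i$, contradicting Remark \ref{R:bounded}.
\end{proof}

\begin{remark}
The introduction of \cite{MPP25} takes property (b), in all models, as the
definition of rank $1$. Our proof covers this formulation too, since it implies
Definition \ref{D:rank}. Indeed, given a counterexample $(b_n)_{n\in\N}$ to that
definition, let $r\ge1$ be maximal such that $\bigwedge_{i<r}\varphi(x,b_i)$ has
infinitely many solutions. The conjunctions over consecutive disjoint blocks of
$r$ indices then violate (b).
\end{remark}

Assume now that the universe of $M$ carries a definable group law. As in
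\cite{MPP25}, we then write $G$ for $M$ and call it a \emph{supersimple group of
rank $1$}. The left and right translates of a definable subset of $G$ form a
uniformly definable family. We first find a single good initial point.

\begin{prop}\label{P:one}
Every infinite definable subset $B$ of $G$ contains an element $a$ such that
$b^2\in aB$ for infinitely many $b$ in $B$.
\end{prop}
\begin{proof}
Suppose not, and set
\[
Q=\{b^2\mid b\in B\}\qquad\text{and}\qquad
P=\{d\in G\mid dB\cap Q\text{ is infinite}\}.
\]
By assumption, $B$ is disjoint from $P$. Moreover, squaring is finite-to-one on
$B$, because $b^2=a^2$ with $a$ in $B$ implies $b^2\in aB$. By Lemma
\ref{L:families} (a), there is some $k$ such that $|dB\cap Q|\le k$ for all $d$
outside $P$. In particular, $P$ is definable.

\medskip
\noindent\textbf{Claim 1.} \emph{There is a finite set $F$ such that, for each
$c$ in $B\setminus F$, we have $b^2c\inv\in P$ for all but finitely many $b$ in
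$B$.}
\smallskip

Consider the uniformly definable sets $E_c=(Qc\inv)\setminus P$, for $c$ in $B$.
If $d\in E_c$, then $d\notin P$ and $dc\in dB\cap Q$. So each $d$ lies in $E_c$
for at most $k$ values of $c$. By Remark \ref{R:bounded}, the set $F$ of those
$c$ for which $E_c$ is infinite must be finite. The claim follows, since the map
$b\mapsto b^2c\inv$ from $B$ to $Qc\inv$ is finite-to-one.

\medskip
\noindent\textbf{Claim 2.} \emph{For every infinite definable $Y\subseteq B$
there are $b$ in $Y$ and $g$ in $G$ such that $bg\in P$ and $Y\cap Yg\inv$ is
infinite.}
\smallskip

Choose $y_0,y_1,\ldots$ in $Y\setminus F$ with $y_n^2y_m\inv\in P$ whenever
$m<n$. This is possible because, by Claim 1, only finitely many values are
excluded at each step. By Lemma \ref{L:families} (b), the set $Yy_n\cap Yy_m$ is
infinite for some $m<n$. Put $b=y_n$ and $g=y_ny_m\inv$. Then $bg=y_n^2y_m\inv$
lies in $P$, and $Y\cap Yg\inv=(Yy_n\cap Yy_m)y_n\inv$ is infinite. This proves
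the claim.

\medskip
Starting with $Y_0=B$, apply Claim 2 to $Y_n$ to obtain $b_n$ and $g_n$, and let
$Y_{n+1}=Y_n\cap Y_ng_n\inv$. For $m<n$ the element $b_n$ lies in $Y_{m+1}$, so
$b_ng_m$ lies in $B$. Thus
\[
b_ng_n\in P\qquad\text{but}\qquad b_ng_m\notin P\quad\text{for } m<n.
\]
By the definition of $P$, the set
\[
g_mB\cap b_n\inv Q=b_n\inv\,(b_ng_mB\cap Q)
\]
is therefore infinite for $m=n$ and finite for $m<n$. Hence the sets
$A_n=g_nB\cap b_n\inv Q$ are infinite, while
$A_m\cap A_n\subseteq g_mB\cap b_n\inv Q$ is finite for $m<n$. Each $A_n$ is the
intersection of a translate of $B$ with a translate of $Q$, so these sets are
uniformly definable. This contradicts Lemma \ref{L:families} (b).
\end{proof}

\begin{theorem}\label{T:Main}
Let $G$ be a supersimple group of rank $1$, let $X$ be a definable subset of $G$
and let $H$ be a definable subgroup of finite index. For $x$ in $X$, put
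\[
S_x=\{g\in H\mid xg\in X\text{ and }gxg\in X\}.
\]
Then $\Bad(X)=\{x\in X\mid S_x\text{ is finite}\}$ is finite, and it is definable
over any parameters which define $X$, $H$ and the group law.
\end{theorem}
\begin{proof}
By Lemma \ref{L:families} (a), there is some $\ell$ with
$\Bad(X)=\{x\in X\mid |S_x|\le\ell\}$, which gives definability. If $\Bad(X)$ is
infinite, then so is its intersection $B$ with some left coset of $H$.
Proposition \ref{P:one} provides $a$ in $B$ and infinitely many $b$ in $B$ with
$a\inv b^2\in B$. For each such $b$, the element $g=a\inv b$ lies in $H$, and
both $ag=b$ and $gag=a\inv b^2$ lie in $X$. So $S_a$ is infinite, although $a$
belongs to $\Bad(X)$, a contradiction.
\end{proof}

\begin{remark}~
\begin{enumerate}[(a)]
\item The terms $x$, $xg$ and $gxg$ are pairwise distinct exactly when
$(xg)^2\ne x^2$. In an abelian group without involutions, this holds for every
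non-trivial $g$. In general, equal squares give degenerate progressions, and this
is why no hypothesis on squares was needed. A similar observation handles
characteristic $2$ in the proof of \cite[Theorem 3.3]{MPP25}.
\item We used Remark \ref{R:bounded} only for subsets of $G$. So the proof applies
to a definable group in any theory, as long as no infinite definable subset of the
group divides over the parameters defining the group. The rank condition must
concern the group itself: the parabola in $(\C^2,+)$ contains no non-trivial
progression.
\end{enumerate}
\end{remark}

\section{Progressions in expansions of the integers}\label{S:integers}

Write $\PR$ for the set of integers $\pm p$ with $p$ prime, and $\SF$ for the set
of square-free integers. In this section and the next, a set has \emph{complexity
at most $C$} if it is defined by an instance of a formula of length at most $C$.
The languages are finite, so there are only finitely many such formulae up to
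renaming variables.

\begin{fact}\label{F:integers}\textup{(\cite{BT21,KS17})}
The theory of $(\Z,0,1,+,-,\SF)$ is supersimple of rank $1$. If Dickson's
conjecture holds, then so is the theory of $(\Z,0,1,+,-,\PR)$.
\end{fact}

The constructible sets of \cite{MPP25} are definable in these structures, so the
next statement contains \cite[Theorem B]{MPP25}.

\begin{cor}
Work in either structure of Fact \ref{F:integers}, assuming Dickson's conjecture
in the case of $\PR$. Given $C>0$ and $k\ge1$, there are $L$ and $N$ in $\N$ with
the following property. If $X\subseteq\Z$ has complexity at most $C$, then for
each $a$ in $X$ the set
\[
\{g\in k\Z\mid a+g\in X\text{ and }a+2g\in X\}
\]
is either infinite or of size at most $L$, and the second case occurs for at most
$N$ elements $a$.
\end{cor}
\begin{proof}
By taking maxima, it suffices to treat the instances $X$ of one formula. The
displayed sets are then uniformly definable, and Lemma \ref{L:families} (a) gives
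$L$. Consequently the sets $\Bad(X)$, taken with $H=k\Z$, are uniformly definable
too. They are finite by Theorem \ref{T:Main}, so Lemma \ref{L:families} (a) gives
$N$.
\end{proof}

\section{Progressions in (pseudo-)finite fields}\label{S:fields}

We work in the language of rings and use two results of Chatzidakis, van den Dries
and Macintyre.

\begin{fact}\label{F:CDM}\textup{(\cite[Main Theorem and Proposition 4.5]{CDM92})}
\begin{enumerate}[(a)]
\item For every $C>0$ there are $\ell$ in $\N$ and $\delta>0$ such that, in each
finite field $K$, every subset of $K$ of complexity at most $C$ has size at most
$\ell$ or at least $\delta|K|$.
\item The theory of any infinite ultraproduct of finite fields is supersimple of
rank $1$.
\end{enumerate}
\end{fact}

The following is \cite[Theorem C]{MPP25}. We deduce it by the same ultraproduct
argument, in which characteristic $2$ no longer needs separate treatment.

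\begin{cor}
Given $C>0$ and $r,s$ in $\N$, there are constants $t=t(C,r,s)$, $\eta=\eta(C,s)$
and $\delta=\delta(C)>0$ with the following properties. Let $K$ be a finite field,
$X$ a subset of $K$ and $H$ an additive subgroup of index at most $s$, both of
complexity at most $C$. Put $S_x=\{g\in H\mid x+g\in X\text{ and }x+2g\in X\}$.
\begin{enumerate}[\upshape(a)]
\item At most $t$ elements $x$ of $X$ satisfy $|S_x|\le r$.
\item If $|X|\ge\eta$, then at least $\delta|K|$ elements $x$ of $X$ satisfy
$|S_x|\ge\delta|K|$.
\end{enumerate}
\end{cor}
\begin{proof}
If no $t$ satisfies (a), choose for each $n$ a counterexample $(K_n,X_n,H_n)$ with
$t=n$. After passing to a subsequence, the $X_n$ are instances of one formula, and
so are the $H_n$. A non-principal ultraproduct is then an infinite field with a
definable subset $X$ and a definable additive subgroup $H$ of index at most $s$.
By \L o\'s's theorem, infinitely many $x$ in $X$ satisfy $|S_x|\le r$. In view of
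Fact \ref{F:CDM} (b), this contradicts Theorem \ref{T:Main}.

For (b), the complexity of the sets $S_x$ is bounded in terms of $C$. Let $\ell_1$
and $\delta_1$ be the constants which Fact \ref{F:CDM} (a) assigns to this bound.
The complexity of $X'=\{x\in X\mid|S_x|>\ell_1\}$ is then also bounded in terms of
$C$, with corresponding constants $\ell_2$ and $\delta_2$. Set
\[
\eta=t(C,\ell_1,s)+\ell_2+1\qquad\text{and}\qquad\delta=\min(\delta_1,\delta_2).
\]
If $|X|\ge\eta$, then $|X'|>\ell_2$ by (a), so $|X'|\ge\delta|K|$. Every $x$ in
$X'$ satisfies $|S_x|\ge\delta|K|$, which completes the proof.
\end{proof}

\end{document}
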